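# Spin duality over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenzl proved that, for generic $q$, the commutant of quantum $\mathfrak{so}_N$ on the $n$-th tensor power of the spin module is a quotient of a nonstandard quantum group. We prove this duality over every commutative ring and for every unit $q$, using divided powers. We determine the kernel, give an explicit basis, show that all relations come from three tensor factors, and prove the double centralizer property. We also determine exactly when Wenzl's undivided generators suffice.

## 1. Introduction

### Known results

Let $S$ be the spin module of quantum $\mathfrak{so}_N$, with $S=S_+\oplus S_-$ for even $N$. Let $\mathcal E_n$ be the commutant on $S^{\otimes n}$.

Wenzl [W, Theorems 5.2, 5.3] constructed an operator $C\in\mathcal E_2$ whose translates $C_i$ satisfy the relations of the nonstandard quantum group of $\mathfrak{so}_n$. Over $\mathbb C$, for $q$ not a root of unity, they generate $\mathcal E_n$, together with a parity operator if $N$ is even. He also treated certain semisimple fusion quotients. He observed that the action is defined over rings of Laurent polynomials, and left surjectivity there open [W, Proposition 5.8].

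For odd $N$, Bodish, Elias and Rose introduced divided powers of $C$ [BER1]. They then presented the category generated by the fundamental representations over $\mathbb C(q)$ [BER2]. McNamara and Savage [MS] constructed a full functor from a diagram category for all $N$, again generically. At $q=1$, Howe dualities for classical groups in positive characteristic were obtained by Adamovich and Rybnikov [AR].

### Setting

Let $N\ge2$, $k=\lfloor N/2\rfloor$, $\mathcal A=\mathbb Z[q^{\pm1}]$ and $\mathbb K=\mathbb Q(q)$. Let $R$ be any commutative $\mathcal A$-algebra. Let $U$ be Lusztig's modified form over $R$ of the simply connected quantum group of $\mathfrak{so}_N$. For $N=2$ a $U$-module is just a weight-graded module. From now on $\mathcal E_n=\operatorname{End}_U(S^{\otimes n})$.

Put $(v,z)=(q^2,-q)$ for odd $N$, and $(v,z)=(q,1)$ for even $N$. Set $t=-v$ and
$$[m]=\frac{t^m-t^{-m}}{t-t^{-1}},\qquad b_j=\frac{zt^j-z^{-1}t^{-j}}{t-t^{-1}},\qquad p_{r,c}(x)=\frac1{[r]!}\prod_{i=0}^{r-1}(x-b_{c+2i}).$$
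For even $N$ we have $b_j=[j]$. For odd $N$ we have $b_0=(q+q^{-1})^{-1}$ and $b_{-1-j}=b_j$.

Let $U'_n$ be the $\mathbb K$-algebra generated by $B_1,\dots,B_{n-1}$ with relations
$$B_iB_j=B_jB_i\quad(|i-j|>1),\qquad B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j\quad(|i-j|=1).\tag{1}$$
For even $N$, adjoin orthogonal idempotents $1_\epsilon$ ($\epsilon\in\{\pm\}^n$) with sum $1$. They satisfy $B_i1_\epsilon=1_{\epsilon'}B_i$, where $\epsilon'$ is $\epsilon$ with entries $i,i+1$ negated. They act as the projections onto $S_{\epsilon_1}\otimes\dots\otimes S_{\epsilon_n}$. *For odd $N$, all such idempotents and parity conditions are to be omitted throughout.*

Define $X_i^{(0)}=1$. For odd $N$ put
$$X_i^{(r)}=\frac1{[r]!}\prod_{j=0}^{r-1}(B_i-b_j)=p_{r,1-r}(B_i)=p_{r,-r}(B_i).$$
These are the elements of [BER1]. For even $N$ we use the $\imath$-divided powers of Bao and Wang (see [BW]):
$$X_i^{(r)}1_\epsilon=\begin{cases}p_{r,1-r}(B_i)\,1_\epsilon&\text{if }\epsilon_i\epsilon_{i+1}=(-1)^{r-1},\\[2pt] \frac1{[r]}B_i\,p_{r-1,2-r}(B_i)\,1_\epsilon=(p_{r,-r}-p_{r-1,2-r})(B_i)\,1_\epsilon&\text{if }\epsilon_i\epsilon_{i+1}=(-1)^r.\end{cases}$$

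Let $\mathbf U'_n\subset U'_n$ be the $\mathcal A$-subalgebra generated by the $X_i^{(r)}$ and the $1_\epsilon$. It depends only on $n$ and the parity of $N$. Let $I_k$ be its ideal generated by
$$X_i^{(r)}1_\epsilon\quad(r>k),\qquad\text{and, for even }N,\qquad X_i^{(k)}1_\epsilon\quad(\epsilon_i\epsilon_{i+1}\ne(-1)^k).\tag{2}$$
For $g\in\mathcal E_2$, write $g_i$ for $g$ acting on factors $i,i+1$.

### New results

**Theorem A.** For all $N,n\ge2$ and all $R$:

1. The assignment $B_i\mapsto C_i$ induces a surjection $R\otimes_{\mathcal A}\mathbf U'_n\to\mathcal E_n$. The algebra $\mathcal E_n$ is free over $R$, with the explicit basis of Theorem 3.1.
2. The kernel is generated by the elements (2). Thus $\mathcal E_n\cong R\otimes_{\mathcal A}(\mathbf U'_n/I_k)$.
3. The algebra $\mathcal E_n$ is presented by $n-1$ copies of the algebra $\mathcal E_2$, where distant copies commute and adjacent copies satisfy the relations that hold in $\mathcal E_3$.
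4. The map $U\to\operatorname{End}_{\mathcal E_n}(S^{\otimes n})$ is surjective.

Put $G_i=C_i-b_0$. This is the image of $X_i^{(1)}$.

**Theorem B.** Let $N,n\ge2$.

1. The $G_i$ and the $1_\epsilon$ generate $\mathcal E_n$ if and only if $[k]!$ is a unit in $R$.
2. If $[k+1]!$ is a unit, then $\mathcal E_n$ is presented by these generators, the relations of $U'_n$ written in the variables $G_i=B_i-b_0$, and
$$\prod_j(G_i+b_0-b_j)\,1_\epsilon=0 .$$
Here $0\le j\le k$ for odd $N$. For even $N$, the product is over $|j|\le k$ with $(-1)^j=\epsilon_i\epsilon_{i+1}$.

These relations have coefficients in $\mathcal A$. For odd $N$ the cubic relation becomes
$$G_i^2G_j-[2]G_iG_jG_i+G_jG_i^2+(q+q^{-1})(G_i^2+G_iG_j+G_jG_i)+2G_i=0.$$

So the surjectivity left open in [W] fails for every $N\ge4$, and divided powers repair it. Theorem C in Section 8 presents the monoidal category of tensor powers of $S$, for all $N$ and $R$.

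Over $\mathbb C(q)$, surjectivity and A(4) are Wenzl's theorem. In view of [BER2], I also claim no novelty for presentations over that field when $N$ is odd. The advance is that nothing is assumed about $R$, $q$ or the parity of $N$. All roots of unity and characteristic $2$ are included, without semisimplification.

The proof adapts two known ideas. Triangularity with respect to dominant paths comes from type $A$ web bases [We, E]. The induction from $N-2$ to $N$, modulo the ideal of the Jones basic construction, comes from [W]. In place of semisimplicity we use a straightening rule that decreases a quadratic energy.

## 2. The divided powers are integral

The simple roots are $\alpha_a=\varepsilon_a-\varepsilon_{a+1}$ for $a<k$, and $\alpha_k=\varepsilon_k$ ($N$ odd) or $\varepsilon_{k-1}+\varepsilon_k$ ($N\geq4$ even). Their parameters are $q_a=v$, except that $q_k=q$ for odd $N$. We use the coproduct
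$$E_a\mapsto E_a\otimes1+K_a\otimes E_a,\qquad F_a\mapsto F_a\otimes K_a^{-1}+1\otimes F_a.$$
The module $S$ has basis $x_s$ of weight $s/2$, for $s\in\{\pm1\}^k$. The action is $E_ax_s=x_{s+2\alpha_a}$ and $F_ax_s=x_{s-2\alpha_a}$, with undefined terms equal to zero. For even $N$, $S_\pm$ is spanned by the $x_s$ with $\prod_a s_a=\pm1$.

The basis tensors of $S^{\otimes m}$ are $k\times m$ sign matrices, which we call *states*. The *heights* of a state $\sigma$ are $h_a(x)=\sum_{j\le x}\sigma_{aj}$. A *flip* of row $a$ at $x$ interchanges two unequal entries in columns $x,x+1$. It changes only the height $h_a(x)$, from $c\pm1$ to $c\mp1$, where $c=h_a(x-1)=h_a(x+1)$.

In $S^{\otimes2}$ the possible rows are the *arrows* ${\uparrow}=(+,+)$, ${\downarrow}=(-,-)$ and the *mixed* rows $\mathsf0=(+,-)$, $\mathsf1=(-,+)$. Let $P_a$ interchange $\mathsf0$ and $\mathsf1$ in row $a$ and kill arrows. Let $\kappa_a$ multiply by $t^{-1}$, $t$ or $1$ according as row $a$ is $\mathsf0$, $\mathsf1$ or an arrow. Wenzl's operator is
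$$C=\sum_{a=1}^k\kappa_1\cdots\kappa_{a-1}P_a+b_0\,\kappa_1\cdots\kappa_k .$$

**Lemma 2.1** ([W, Lemmas 3.3, 3.4, Proposition 4.2]). Over $\mathbb K$, the operator $C$ commutes with $U$, and $B_i\mapsto C_i$ defines an action of $U'_n$.

*Proof.* We check this in our conventions. On rows $a,a+1$, let $V$ be spanned by the columns $u=(+,-)^T$ and $d=(-,+)^T$. Let $V'$ be spanned by $u'=(+,+)^T$ and $d'=(-,-)^T$. The operator $D=P_a+\kappa_aP_{a+1}$ swaps the factors of $V\otimes V'$ and of $V'\otimes V$. It kills the tensor square of each of the four columns, and
$$D(d\otimes u)=tD(u\otimes d)=u'\otimes d'+t\,d'\otimes u'.$$
The same formula holds with primed and unprimed letters exchanged. These maps are composites of the invariant pairings and copairings of $U_v(\mathfrak{sl}_2)$. So $D$ commutes with both copies of $U_v(\mathfrak{sl}_2)$, one acting on $V$ and one on $V'$. The first copy also commutes with $\kappa_a\kappa_{a+1}$.

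This handles every simple root except $\alpha_k$ for odd $N$. In that case $P_k+b_0\kappa_k-b_0$ kills arrows and sends $\mathsf1$ and $-q\,\mathsf0$ to $\mathsf0-q\,\mathsf1$. It is the Temperley–Lieb generator for $U_q(\mathfrak{sl}_2)$.

For the cubic relation, induct on the number of rows. With no rows it reads $(2-[2])b_0^3=b_0$, which holds. A new first row with exactly one $+$ replaces $(C_1,C_2)=(f,g)$ by
$$\begin{pmatrix}t^{-1}f&1&0\\1&tf&0\\0&0&f\end{pmatrix},\qquad\begin{pmatrix}g&0&0\\0&t^{-1}g&1\\0&1&tg\end{pmatrix}.$$
Multiplying out shows that these satisfy (1) if $f,g$ do. A row with exactly one $-$ gives the same matrices with $t$ inverted, and a constant row changes nothing. The remaining relations are clear. ∎

We write $X^{(r)}$ also for the resulting operator on $S^{\otimes2}$.

**Lemma 2.2.** The matrix of $X^{(r)}$ has entries in $\mathcal A$. The entry between two states is zero unless they differ by flips in at most $r$ rows. It is a unit if they differ by flips in exactly $r$ rows. Finally, $X^{(r)}$ kills every state with fewer than $r$ mixed rows.

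*Proof.* Fix the positions of $d$ mixed rows, and fix the arrows in the other rows. On the span of these states $C$ acts by a matrix $C[d]$, where
$$C[0]=b_0,\qquad C[d]=M(C[d-1]),\qquad M(x)=\begin{pmatrix}t^{-1}x&1\\1&tx\end{pmatrix}.$$
We have
$$b_{j+2m}-b_j=[m](zt^{j+m}+z^{-1}t^{-j-m}),\tag{3}$$
which is nonzero for $m\neq0$. Comparing trace and determinant shows that $M(b_j)$ has the distinct eigenvalues $b_{j\pm1}$. Hence $C[d]$ is diagonalizable over $\mathbb K$, with eigenvalues $b_j$ for $|j|\le d$, $j\equiv d\pmod 2$. For even $N$ these states have $\epsilon_1\epsilon_2=(-1)^d$. The last assertion follows.

We claim that, for $r\ge1$ and $w=zt^{c+2r-1}$,
$$p_{r,c}(M(x))=p_{r,c+1}(x)\begin{pmatrix}t^{-r}&0\\0&t^r\end{pmatrix}+p_{r-1,c+1}(x)\begin{pmatrix}w^{-1}&1\\1&w\end{pmatrix}.\tag{4}$$
The left side minus the first term on the right has degree at most $r-1$. It vanishes at $b_{c+1},b_{c+3},\dots,b_{c+2r-3}$. So it equals $p_{r-1,c+1}(x)\Gamma$ for a constant matrix $\Gamma$. The off-diagonal entries of $M(x)^r$ have leading term $[r]x^{r-1}$, so those of $\Gamma$ equal $1$.

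At $x=b_{c+2r-1}$, the eigenvalue $b_{c+2r-2}$ of $M(x)$ is a root of $p_{r,c}$. Therefore $\Gamma$ is proportional to $M(b_{c+2r-1})-b_{c+2r-2}$, which is the last matrix in (4). This proves (4).

Now let $c\equiv d\pmod2$. We show by induction on $d$ that $p_{r,c}(C[d])$ has the first three asserted properties. For $d=0$ and $c=2m$, equation (3) shows that $p_{r,c}(b_0)$ is an $\mathcal A$-multiple of the Gaussian binomial $[m][m+1]\cdots[m+r-1]/[r]!$.

For the inductive step use (4). If the first mixed row is flipped, the entry is an entry of $p_{r-1,c+1}(C[d-1])$. If it is not flipped, the entry is integral, and only the first term of (4) can contribute when at least $r$ rows are flipped.

On our span, $X^{(r)}$ is $p_{r,c}(C[d])$ or $(p_{r,c}-p_{r-1,c+2})(C[d])$ for some $c\equiv d$. The lemma follows. ∎

Thus $R\otimes\mathbf U'_n\to\mathcal E_n$ is defined and kills the elements (2).

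## 3. The staircase basis

Put $\gamma_a=zt^{k-a}$ and $c_s=\prod_{a:\,s_a=-1}\gamma_a$. Define
$$\cup=\sum_sc_s\,x_s\otimes x_{-s}=\bigotimes_{\text{rows }a}(\mathsf0+\gamma_a\mathsf1),\qquad\cap(x_{s'}\otimes x_s)=\delta_{s',-s}\,c_s^{-1}.$$
These are module maps because $c_s=-q_ac_{s+2\alpha_a}$. They satisfy the zigzag identities
$$(\cap\otimes1)(1\otimes\cup)=1=(1\otimes\cap)(\cup\otimes1).$$
Consequently the rotation
$$\rho(g)=(1\otimes1\otimes\cap)(1\otimes g\otimes1)(\cup\otimes1\otimes1)$$
is a linear bijection of $\mathcal E_2$. If $\cup^{[i]}$ inserts a cup in positions $i,i+1$, then
$$g_{i+1}\cup^{[i]}=\rho(g)_i\cup^{[i+1]}.\tag{5}$$
Put $Y^{(r)}=\rho(X^{(r)})$ and $e=Y^{(0)}=\cup\cap$. Let $\pi_\pm$ project the first tensor factor onto $S_\pm$.

A *labelling* $L$ of size $n$ consists of integers $0\le r_{ij}\le k$ for $1\le i<j\le n$ and, for even $N$, signs $\eta_1,\dots,\eta_n$. It is *admissible* if

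- $r_{ij}\le\min(r_{i,j-1},r_{i+1,j})$ whenever $j-i\ge2$, and
- for even $N$, $\eta_i=\eta_{i+1}$ whenever $r_{i,i+1}=k$.

Set $\|L\|=\sum_{i<j}(j-i)r_{ij}$ and
$$m(L)=D_1D_2\cdots D_n,\qquad D_i=\pi_{\eta_i}\,Y_1^{(r_{i,i+1})}Y_2^{(r_{i,i+2})}\cdots Y_{n-i}^{(r_{in})}.$$

**Theorem 3.1.** The elements $m(L)$ with $L$ admissible form an $R$-basis of $\mathcal E_n$. If $L$ is not admissible, then $m(L)$ is a linear combination of basis elements $m(L')$ with $\|L'\|<\|L\|$.

*Proof.* **Step 1: passing to invariants.** Let $\cup_{(n)}$ denote $n$ nested cups. The map $\Psi(f)=(f\otimes1^{\otimes n})\cup_{(n)}$ is a bijection from $\mathcal E_n$ onto the invariants of $S^{\otimes2n}$. We claim that $\Psi(m(L))$ equals
$$w(L)=\prod_{i<j}X^{(r_{ij})}_{i+j-1}\;\big(\pi_{\eta_1}{\cup}\otimes\dots\otimes\pi_{\eta_n}{\cup}\big).$$
Here the factors are applied in any order in which $[i,j]$ comes after its proper subintervals. The choice of order is immaterial, since factors belonging to non-nested intervals act on disjoint tensor factors.

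Apply the factors with $i=1$ last, and let $L'$ be the restriction of $L$ to $[2,n]$. Repeated use of (5) gives
$$w(L)=X_n^{(r_{1n})}\cdots X_2^{(r_{12})}\pi_{\eta_1}\cup^{[1]}w(L')=D_1\cup^{[n]}w(L').$$
Since $\cup^{[n]}\Psi(f)=\Psi(f\otimes1)$ for $f\in\mathcal E_{n-1}$, the claim follows by induction.

**Step 2: profiles.** For a state $\sigma$ of weight zero in $S^{\otimes2n}$, define its *profile* $L(\sigma)$ and its *energy* by
$$r_{ij}=\#\{a:|h_a(i+j-1)|>j-i\},\qquad\eta_i=\prod_a\operatorname{sgn}h_a(2i-1),$$
$$\operatorname{en}(\sigma)=\tfrac14\Big(\sum_{a,x}h_a(x)^2-kn\Big).$$
Adjacent heights differ by $1$, so every profile is admissible. The identity $(y+1)^2-(y-1)^2=4y$ gives $\operatorname{en}(\sigma)=\|L(\sigma)\|$.

Call a state *dominant* if $\frac12(h_1(x),\dots,h_k(x))$ is a dominant weight for every $x$. This means $h_1\ge\dots\ge h_k\ge0$ for odd $N$, and $h_1\ge\dots\ge h_{k-1}\ge|h_k|$ for even $N$.

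Dyck paths $h$ of length $2n$ correspond bijectively, via $h\mapsto\{[i,j]:h(i+j-1)>j-i\}$, to sets of intervals $[i,j]$, $i<j$, closed under taking subintervals. Given an admissible $L$, the set $\{[i,j]:r_{ij}\ge a\}$ therefore determines $|h_a|$. For even $N$, the $\eta_i$ choose a sign for each excursion of $|h_k|$. So each admissible $L$ is the profile of exactly one dominant state $\sigma_L$ of weight zero.

**Step 3: leading terms.** We show that for every labelling $L$,
$$w(L)=\sum_{L(\sigma)=L}(\text{unit})\,\sigma+(\text{a combination of states of energy}<\|L\|).\tag{6}$$
Apply the factors of $w(L)$ in order of increasing $y=j-i$, and expand the result as a sum over sequences of states. The initial states have energy $0$ and unit coefficients.

Before the factors of level $y$ act, all heights satisfy $|h_a(x)|\le y$. This follows by induction, because those factors change heights only at positions $x\equiv y+1\pmod2$. A flip between neighbouring heights $c$ changes the energy by $\pm|c|$. By Lemma 2.2, the factor indexed by $(i,j)$ therefore raises the energy by at most $(j-i)r_{ij}$.

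Thus the final energy is at most $\|L\|$. Equality holds exactly when every factor flips $r_{ij}$ rows, each from absolute height $j-i-1$ to $j-i+1$. In that case absolute heights never decrease, and the signs of heights at odd positions never change. Row $a$ is then flipped by the factor $(i,j)$ exactly when $|h_a(i+j-1)|>j-i$ in the final state. So the final state has profile $L$ and determines the whole sequence.

Conversely, a state with profile $L$ arises from such a sequence: undo these flips in order of decreasing $y$. Its coefficient is a product of units, by Lemma 2.2. This proves (6).

**Step 4: dominant coefficients detect invariants.** Let $w\ne0$ be a weight vector of $S^{\otimes m}$ killed by all $E_a^{(l)}$, $l\ge1$. We show by induction on $m$ that $w$ involves a dominant state.

First, the weight $\lambda$ of $w$ is dominant. Otherwise one of Lusztig's symmetries [L, Chapter 5], which are invertible over $\mathcal A$, would produce a nonzero vector of $Uw$ of weight greater than $\lambda$.

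Next write $w=\sum_s w_s\otimes x_s$, and choose $s$ of minimal weight with $w_s\neq0$. The coefficient of $x_s$ in $E_a^{(l)}w$ is $E_a^{(l)}w_s$. So the induction hypothesis applies to $w_s$, and the assertion follows.

By (6), the matrix of coefficients of the $\sigma_{L'}$ in the $w(L)$, for admissible $L,L'$, is triangular with unit diagonal. By Step 4, an invariant is determined by these coefficients. Hence the admissible $w(L)$ form a basis of the invariants.

If $L$ is not admissible, the sum in (6) is empty. The same triangularity then gives the second assertion. ∎

**Proof of Theorem A(1).** The map $g\mapsto g_2(\cup\otimes\cup)=\Psi(\rho(g))$ is a bijection from $\mathcal E_2$ to the invariants of $S^{\otimes4}$. It sends $X^{(r)}1_\epsilon$ to $w(L)$, where $r_{12}=r$ and $\eta=((-1)^k\epsilon_1,\epsilon_2)$. Therefore
$$\text{the elements }X^{(r)}1_\epsilon\text{ not listed in (2) form a basis of }\mathcal E_2.\tag{7}$$
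By Theorem 3.1 the copies of $\mathcal E_2$ generate $\mathcal E_n$. ∎

The basis is defined over $\mathcal A$, so $\mathcal E_n$ commutes with base change.

*Remark.* For even $N$, Wenzl also considers $U\rtimes\mathbb Z/2$, where the involution negates the last row of a state. It commutes with the $X_i^{(r)}$ and exchanges $1_\epsilon$ with $1_{-\epsilon}$. So by A(1), the commutant of $U\rtimes\mathbb Z/2$ is generated by the $X_i^{(r)}$ and the $1_\epsilon+1_{-\epsilon}$, over any $R$.

## 4. All relations come from three factors

Write $\mathcal E_n^N$ to show the dependence on $N$. For $N\ge3$, restriction to the states whose first row consists of plus signs gives a homomorphism $\operatorname{res}:\mathcal E_n^N\to\mathcal E_n^{N-2}$, where $\mathcal E_n^1=R$. For $N=2$, restrict to the two constant states and put $\mathcal E_n^0=R\times R$. For $N=0,1$ set $g_i=g$.

In all cases $\operatorname{res}(g_i)=\operatorname{res}(g)_i$. The map $\operatorname{res}$ is onto. This is clear for $N=2,3$, and for $N\ge4$ it preserves the generators $X_i^{(r)}$ and $1_\epsilon$.

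**Lemma 4.1.** The kernel of $\operatorname{res}$ is the ideal generated by $e_{n-1}$. The admissible $m(L)$ with $r_{1n}=0$ form a basis of it.

*Proof.* These basis elements lie in that ideal, and the ideal lies in the kernel. The number of remaining basis elements equals the rank of $\mathcal E_n^{N-2}$. For $N\ge4$, subtract $1$ from all labels to see this; for $N=3,2$ the numbers are $1,2$. Their images span a free module of the same rank, so they form a basis of it. ∎

**Proof of Theorem A(3).** Let $\widetilde{\mathcal E}_n$ be the presented algebra. It maps onto $\mathcal E_n$, so it suffices to span it by $\operatorname{rank}\mathcal E_n$ elements. We induct on $N+n$. The cases $N\le1$ and $n\le3$ are immediate, so let $N\ge2$ and $n\ge4$.

Let $J\subset\widetilde{\mathcal E}_n$ be the ideal generated by all the $e_i$. By Lemma 4.1 for two and three factors, $\widetilde{\mathcal E}_n/J$ is a quotient of $\widetilde{\mathcal E}_n^{N-2}=\mathcal E_n^{N-2}$. It remains to span $J$ by the words $m(L)$ with $L$ admissible and $r_{1n}=0$. Here $\pi_\pm$ is taken in the first copy of $\mathcal E_2$.

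Let $A$ be the subalgebra generated by the first $n-2$ copies of $\mathcal E_2$, and $A'$ the one generated by the first $n-3$. By induction $A$ is a quotient of $\mathcal E_{n-1}$. So the spanning and straightening statements of Theorem 3.1 hold in $A$. In particular,
$$A=\sum_DDA'=A'(\mathcal E_2)_{n-2}A',\tag{8}$$
where $D$ runs over the words $\pi_\eta Y_1^{(r_1)}\cdots Y_{n-2}^{(r_{n-2})}$.

By the zigzag identities, every module map $S\to S^{\otimes3}$ has the form $(g\otimes1)(1\otimes\cup)$, and dually. Thus in $\mathcal E_3$,
$$\mathcal E_3e_2=(\mathcal E_2)_1e_2,\qquad e_2\mathcal E_3=e_2(\mathcal E_2)_1,\qquad e_1e_2e_1=e_1.$$
The algebra $A'$ commutes with the last copy of $\mathcal E_2$. So (8) and the first two identities show that $Ae_{n-1}A$ is an ideal. By the third it contains every $e_i$. Hence
$$J=Ae_{n-1}A=\sum_DDe_{n-1}A,$$
and $J$ is spanned by the words $m(L)$ with $r_{1n}=0$.

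Each such word has two factorizations in $\widetilde{\mathcal E}_n$:
$$m(L)=D_1\cdot m(L|_{[2,n]})=m(L|_{[1,n-1]})\cdot Y_{n-1}^{(r_{1n})}Y_{n-2}^{(r_{2n})}\cdots Y_1^{(r_{n-1,n})}\pi_{\eta_n}.$$
To obtain the second, move the last factor of each $D_i$ to the right. This uses distant commutativity and the three-factor relation that $\pi_\pm$ commutes with the second copy of $\mathcal E_2$.

If both restrictions are admissible, then so is $L$, because $r_{1n}=0$. Otherwise straighten a non-admissible restriction inside $A$. This writes $m(L)$ as a combination of words $m(L')$ with $r'_{1n}=0$ and $\|L'\|<\|L\|$. Induction on $\|L\|$ finishes the proof. ∎

## 5. The kernel

We prove Theorem A(2). By base change we may take $R=\mathcal A$.

It suffices to treat $n=2,3$. Indeed, $\mathbf U'_n/I_k$ is then generated by images of $\mathcal E_2$ that satisfy the relations of A(3). This gives a surjection $\mathcal E_n\to\mathbf U'_n/I_k$ whose composite with the action map is the identity.

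Let $n=3$. Lusztig's integral form of the half quantum group of type $A_2$, with parameter $t$, has the basis
$$\theta_1^{(a)}\theta_2^{(b)}\theta_1^{(c)},\qquad\theta_2^{(c)}\theta_1^{(b)}\theta_2^{(a)}\qquad(b\ge a+c),\tag{9}$$
where the two expressions coincide if $b=a+c$ [L, 14.5.4]. Put
$$Z=X_1^{(a)}X_2^{(b)}X_1^{(c)},\qquad Z'=X_2^{(c)}X_1^{(b)}X_2^{(a)}.$$
Define a family $\mathcal M$ of monomials as follows.

- If $b>a+c$, include both $Z1_\epsilon$ and $Z'1_\epsilon$.
- If $b=a+c$, include $Z'1_\epsilon$ when $N$ is even and $\epsilon_1\epsilon_2\ne(-1)^c$. Otherwise include $Z1_\epsilon$.

The top-degree parts of (1) are the quantum Serre relations, so $\mathcal M$ spans $U'_3$ over $\mathbb K$.

Call a member of $\mathcal M$ *$k$-small* if $b\le k$ and, when $N$ is even and $b=k$,
$$\epsilon_2\epsilon_3=(-1)^{b-c}\ \text{ for }Z1_\epsilon,\qquad\epsilon_1\epsilon_2=(-1)^{b-a}\ \text{ for }Z'1_\epsilon.\tag{10}$$
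For even $N$, the element $X_i^{(r)}$ multiplies $\epsilon_i$ and $\epsilon_{i+1}$ by $(-1)^r$. Hence every member that is not $k$-small has one of the elements (2) as its middle factor.

**Lemma 5.1.** For each $k$-small $\mu\in\mathcal M$ there are states $\sigma,\tau$ such that the $(\tau,\sigma)$ entry of $\mu$ is a unit, while that entry vanishes for every other member of $\mathcal M$ of degree at most $\deg\mu=a+b+c$.

*Proof.* Choose $\sigma\to\tau$ with

- $c$ rows $\pm(+,-,-)\to\pm(-,-,+)$,
- $a$ rows $\pm(+,+,-)\to\pm(-,+,+)$,
- $b-a-c$ rows flipped once, at the position of the middle factor of $\mu$,
- $k-b$ unchanged rows.

For even $N$ we also need $1_\epsilon\sigma=\sigma$. There are three cases.

If $b<k$, an unchanged row can be chosen to produce any $\epsilon$.

If $b=k>a+c$, then $\sigma$ automatically satisfies the relevant equation of (10). A once-flipped row has two free signs, so all four solutions occur.

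If $b=k=a+c$, then (10) and the definition of $\mathcal M$ force $\mu=Z1_\epsilon$, with $\epsilon_1\epsilon_2=(-1)^c$ and $\epsilon_2\epsilon_3=(-1)^a$. The state $\sigma$ satisfies both equations, and negating one row interchanges the two solutions.

The states $\sigma,\tau$ differ in exactly $a+b+c$ heights. Suppose $\nu\in\mathcal M$ has degree at most $a+b+c$ and a nonzero $(\tau,\sigma)$ entry. By Lemma 2.2, each factor of $\nu$ flips exactly as many rows as its exponent, and only the necessary flips occur. So $\nu$ has the same $\epsilon$ and the same bidegree as $\mu$.

Rows of the first kind must be flipped at $1$ and then at $2$. Rows of the second kind must be flipped in the opposite order. This determines $a$ and $c$, so $\nu=\mu$. For $\mu$ there is exactly one sequence of intermediate states, and it contributes a unit. ∎

Write $f\in\mathbf U'_3$ as a $\mathbb K$-combination of members of $\mathcal M$. Choose $k'$ larger than all the exponents that occur, and let $f$ act in rank $k'$, with the same parity of $N$. Its matrix has entries in $\mathcal A$. Lemma 5.1 and descending induction on degree show that all the coefficients of $f$ lie in $\mathcal A$.

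Thus $\mathbf U'_3/I_k$ is spanned over $\mathcal A$ by the $k$-small monomials. By Lemma 5.1 their images in $\mathcal E_3$ are linearly independent. This settles $n=3$.

For $n=2$ the same argument applies to the elements $X^{(r)}1_\epsilon$, with (7) in place of Lemma 5.1. ∎

## 6. Proof of Theorem B

**Part 1.** All differences $b_j-b_0$ lie in $\mathcal A$; for odd $N$ use (3) and $b_j=b_{-1-j}$. So if $[k]!$ is a unit, the $X_i^{(r)}$ with $r\le k$ are polynomials over $R$ in $G_i$ and the $1_\epsilon$. These therefore generate $\mathcal E_n$.

Conversely, write $G_i=G_i^-+G_i^++b_0(H_i-1)$. Here $G_i^-$ collects the flips $\mathsf0\to\mathsf1$, $G_i^+$ collects the reverse flips, and $H_i=(\kappa_1\cdots\kappa_k)_i$. With $(a_{ij})$ the Cartan matrix of type $A_{n-1}$,
$$G_i^+G_j^--t^{a_{ij}}G_j^-G_i^+=\delta_{ij}\,\frac{H_i^2-1}{t^{-2}-1}.$$
Indeed, terms involving flips in two different rows cancel. Terms involving one row contribute zero for $i\ne j$ and telescope for $i=j$. The right side and $b_0(H_i-1)$ act by scalars in $\mathcal A$ that depend only on the column sums.

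Let $\sigma_l$ be the state with plus signs in column $l$ and minus signs elsewhere. Every $G_i^+$ kills $\sigma_1$. So the span of the vectors $G_{i_1}^-\cdots G_{i_s}^-\sigma_1$ is stable under all $G_i$ and $1_\epsilon$.

Of these vectors, only $(G_1^-)^k\sigma_1$ involves $\sigma_2$. Its coefficient is the $(\sigma_2,\sigma_1)$ entry of $G_1^k$, which is $[k]!$ times that of $X_1^{(k)}$. Hence this entry lies in $[k]!\,R$ for every element of the subalgebra generated by the $G_i$ and $1_\epsilon$. For $X_1^{(k)}$ the entry is a unit. So generation forces $[k]!$ to be a unit.

**Part 2.** Let $Q_n$ be the presented algebra. It maps onto $\mathcal E_n$. As in Section 5, it suffices to prove injectivity for $n=2,3$. For $n=2$ this follows from (7).

Filter $Q_3$ by degree in the $G_i$. The symbols $x,y$ of $G_1,G_2$ satisfy the quantum Serre relations and $x^{k+1}=y^{k+1}=0$. With $u=yx-txy$, the Serre relations read $ux=t^{-1}xu$ and $yu=t^{-1}uy$. So the monomials $x^au^by^c$ span the algebra generated by $x,y$, and
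$$y\,x^au^b-t^{a-b}x^au^b\,y=[a]\,x^{a-1}u^{b+1}.$$
Since $[k+1]!$ is a unit, we get $x^au^b=0$ for $a+b=k+1$. Symmetrically, $u^by^c=0$ for $b+c=k+1$. Thus only bidegrees $(d_1,d_2)$ with $d_1,d_2\le k$ survive.

In such a bidegree, $R\langle x,y\rangle/(\text{Serre relations})$ is spanned by $\min(d_1,d_2)+1$ elements. Since $[k]!$ is a unit, it maps onto the corresponding piece of Lusztig's form over $R$, which is free of that rank. So it has the basis (9).

It follows that $Q_3$ is spanned by the members of $\mathcal M$ with $b\le k$. Those that are not $k$-small vanish by the imposed polynomial relation. The others are independent in $\mathcal E_3$ by Lemma 5.1. ∎

## 7. The second commutant

We prove Theorem A(4). For $N=2$, $\mathcal E_n$ is the product of the endomorphism algebras of the weight spaces, and the assertion is clear. Assume $N\ge3$, and first let $R$ be a field. Write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules. Put $\varpi_j=\varepsilon_1+\dots+\varepsilon_j$.

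**Lemma 7.1.** For $0\le j<k$, the module $\Delta(\varpi_j)$ embeds in $S^{\otimes2}$.

*Proof.* Take the vector whose first $j$ rows are $\uparrow$ and whose row $a>j$ is $\mathsf0+\gamma_a\mathsf1$. It is a highest weight vector, so it generates a quotient $W$ of $\Delta(\varpi_j)$.

The character of $\Delta(\varpi_j)$ is that of $\Lambda^j\mathbb C^N$. Its dominant weights are the $\varpi_i$ with $i\le j$, where $i\equiv j\pmod 2$ if $N$ is even. Their multiplicities are $\binom{k-i}{\lfloor(j-i)/2\rfloor}$. By Weyl group symmetry, it suffices to find this many independent vectors of weight $\varpi_i$ in $W$.

The divided powers of the $E_a,F_a$ perform the following operations on rows.

- (i) An arrow can be interchanged with an adjacent arrow or mixed row, with coefficient $1$.
- (ii) Adjacent rows $\uparrow\downarrow$ can be replaced by $\mathsf{01}+v^{-1}\mathsf{10}$.
- (iii) For odd $N$, on the last row, $F_k{\uparrow}=\mathsf0+q^{-1}\mathsf1$ and $F_k^{(2)}{\uparrow}={\downarrow}$. For even $N$, on the last two rows, $F_k$ sends ${\uparrow\uparrow}\mapsto\mathsf{00}+v^{-1}\mathsf{11}$, ${\uparrow}\mathsf0\mapsto\mathsf1{\downarrow}$ and ${\uparrow}\mathsf1\mapsto\mathsf0{\downarrow}$.

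Fix $0\le m\le(j-i)/2$. Using (i) and (iii), first turn $m$ up arrows into down arrows. The mixed row needed for even $N$ exists because $j<k$. The mixed rows still form a pure tensor with all coefficients nonzero.

Next turn $j-i-2m$ further up arrows into mixed rows, in pairs if $N$ is even. The coefficient of $\mathsf{0\cdots0}$ in the mixed rows is nonzero. Finally keep $i$ up arrows in the first rows, and use (i) and (ii) to insert $m$ pairs $\mathsf{01}+v^{-1}\mathsf{10}$, one after another, anywhere among the mixed rows.

The lexicographically first word of the result can be any word obtained from $\mathsf{0\cdots0}$ by $m$ insertions of $\mathsf{01}$. These are the ballot words of length $k-i$ with $m$ ones. There are $\binom{k-i}m-\binom{k-i}{m-1}$ of them. Summing over $m$ gives the required number of vectors with distinct leading words. ∎

Let $\Pi$ be the set of dominant weights with $\lambda_1\le n/2$ and all $\lambda_a\in n/2+\mathbb Z$. It is saturated and stable under $-w_0$. We use three standard facts.

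- The action of $U$ on $T=S^{\otimes n}$ factors through the generalized $q$-Schur algebra $\mathbf S$ of $\Pi$. This quotient of $U$ is quasi-hereditary, with standard modules $\Delta(\lambda)$ and dimension $\sum_{\lambda\in\Pi}(\dim\Delta(\lambda))^2$ [D; L, Chapter 29].
- Tensor products of Weyl modules have Weyl filtrations [L, 27.1, 27.3]. Since $T$ is self-dual, it is tilting.
- The module $\Delta(\lambda+\mu)$ embeds in $\Delta(\lambda)\otimes\Delta(\mu)$, because over $\mathcal A$ it is a based submodule [L, 27.1.7, 27.3].

Every $\lambda\in\Pi$ can be written as $\sum_{j=0}^{k-1}c_j\varpi_j+c\,\omega$. Here $\omega$ is a highest weight of $S$, the $c_j$ are nonnegative integers, $c=2|\lambda_k|$, and $2\sum_j c_j+c=n$. By Lemma 7.1, $\Delta(\lambda)$ embeds in $T$. Dually, $T$ maps onto every $\nabla(\lambda)$.

By a criterion of Hu and Xiao [HX], these two properties imply $\mathbf S\cong\operatorname{End}_{\mathcal E_n}(T)$. We recall the argument. Since $\operatorname{Ext}^1(\Delta(\lambda),T)=0$, every $\mathbf S$-module with a Weyl filtration embeds in a sum of copies of $T$. This applies to $\mathbf S$ itself. So the map $\iota:\mathbf S\to T^{\oplus d}$ sending $1$ to a basis of $T$ is injective.

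Every map $\mathbf S\to\nabla(\lambda)$ lifts to $T$, and hence factors through $\iota$. Thus $\operatorname{Ext}^1(\operatorname{coker}\iota,\nabla(\lambda))=0$ for all $\lambda$, and $\operatorname{coker}\iota$ has a Weyl filtration. Therefore $\iota(\mathbf S)$ is the kernel of a matrix with entries in $\mathcal E_n$. Any $f$ commuting with $\mathcal E_n$ preserves this kernel. So $f\iota(1)=\iota(s)$ for some $s\in\mathbf S$, which says that $f=s$ on $T$.

Now work over $\mathcal A$. Let $\partial$ send $f\in\operatorname{End}_{\mathcal A}(T)$ to the tuple of its commutators with the basis elements $m(L)$. We have shown that $\partial$ has the same rank over every residue field. Since $\mathcal A$ is a noetherian domain, $\operatorname{coker}\partial$ is projective. So the formation of $\ker\partial$ commutes with every base change.

The map $U_{\mathcal A}\to\ker\partial$ is onto over every residue field, hence onto by Nakayama's lemma. Base change to $R$ proves A(4). ∎

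## 8. The monoidal category

Let $\mathcal P$ be the strict $R$-linear monoidal category generated by an object $\mathsf S$, morphisms $\cup,\cap$, and algebra maps $\mathcal E_m\to\operatorname{End}(\mathsf S^{\otimes m})$ for $m=1,2,3$. Impose the following relations:

- the algebra maps are compatible with $f\mapsto f\otimes1$ and $f\mapsto1\otimes f$;
- the zigzag identities hold, and $\cup\cap=e$;
- for $g\in\mathcal E_2$, the endomorphism $\cap g\cup$ of the unit object equals its value in $R$.

**Theorem C.** For all $N$ and $R$, the category $\mathcal P$ is isomorphic to the full subcategory of $U$-modules on the tensor powers of $S$.

*Proof.* By A(3) there are algebra maps $\mathcal E_m\to\operatorname{End}_{\mathcal P}(\mathsf S^{\otimes m})$ for all $m$. They are split by the evident functor to modules. Let $A_m$ be their images. By bending strands, it suffices to show that $A_m=\operatorname{End}_{\mathcal P}(\mathsf S^{\otimes m})$.

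Let $u$ and $c$ denote a cup and a cap in the rightmost position. We have $\cup^{[i]}=e_i\cup^{[i+1]}$, and similarly for caps. So all morphisms are generated under composition by $u$, $c$ and the $A_m$.

We claim that $cA_{m+2}u\subset A_m$. For $m=0$ this is a defining relation. For $m\ge1$, let $f\in\mathcal E_{m+2}$, and let $f'=cfu\in\mathcal E_m$ be computed on modules. The identity $e_{m+1}fe_{m+1}=(f'\otimes1\otimes1)e_{m+1}$ of $\mathcal E_{m+2}$ gives $u(cfu)c=uf'c$ in $\mathcal P$. By the zigzag identities, $u$ has a left inverse and $c$ has a right inverse. So $cfu=f'$ in $\mathcal P$.

We also have $uf=(f\otimes1\otimes1)u$ and $fc=c(f\otimes1\otimes1)$. Hence every endomorphism of $\mathsf S^{\otimes m}$ is a combination of words $f\,u^jc^jf'$ with $f,f'\in A_m$. Finally, $u^jc^j$ is a product of elements $e_i$, so it lies in $A_m$. ∎

## References

[AR] A. Adamovich, G. Rybnikov, *Tilting modules for classical groups and Howe duality in positive characteristic*, Transform. Groups 1 (1996).

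[BER1] E. Bodish, B. Elias, D. Rose, *Spin link homology*, arXiv:2407.00189.

[BER2] E. Bodish, B. Elias, D. Rose, *Type B webs*, arXiv:2607.13252.

[BW] C. Berman, W. Wang, *Formulae of $\imath$-divided powers in $U_q(\mathfrak{sl}_2)$*, J. Pure Appl. Algebra 222 (2018).

[D] S. Doty, *Presenting generalized $q$-Schur algebras*, Represent. Theory 7 (2003).

[E] B. Elias, *Light ladders and clasp conjectures*, arXiv:1510.06840.

[HX] J. Hu, Z. Xiao, *Tilting modules, dominant dimensions and Brauer–Schur–Weyl duality*, arXiv:2005.02306.

[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[MS] P. McNamara, A. Savage, *The quantum spin Brauer category*, arXiv:2504.16618.

[W] H. Wenzl, *Dualities for spin representations*, arXiv:2005.11299.

[We] B. Westbury, *Web bases for the general linear groups*, J. Algebraic Combin. 35 (2012).
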